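\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Hs}{\mathcal{H}^s_0}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of the fractional Hadamard formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Djitte, Fall and Weth for the one-sided shape derivative of the best constants in subcritical fractional Sobolev inequalities on bounded open sets of class $C^{1,1}$. We pair a minimizer $u$ with its forward and its backward deformation and subtract. In this way the fractional Laplacian acts on $u$ only. The boundary term comes from the values of $\Ds u$ just outside the domain, and it is obtained, with its constant, from dominated convergence and two Beta integrals.
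\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, and let $\Om\subset\R^N$ be a bounded open set. For $v,w\in H^s(\R^N)$ we put
$$
[v,w]_s=\frac{c_{N,s}}{2}\int_{\R^{2N}}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dxdy,
\qquad c_{N,s}=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},
$$
and $[v]_s^2=[v,v]_s$. The closure $\Hs(\Om)$ of $C_c^\infty(\Om)$ in $H^s(\R^N)$ is a Hilbert space with norm $[\,\cdot\,]_s$. We fix $p\in[1,\frac{2N}{N-2s})$ if $2s<N$, and $p\in[1,\infty)$ if $2s\ge N=1$, and we consider
\begin{equation}\label{eq:lambda}
\lambda_{s,p}(\Om)=\inf\bigl\{[v]_s^2\::\:v\in\Hs(\Om),\ \|v\|_{L^p(\Om)}=1\bigr\}.
\end{equation}
Since $\Hs(\Om)$ embeds compactly into $L^p(\Om)$, the set $\cM$ of nonnegative minimizers in \eqref{eq:lambda} is not empty. Each $u\in\cM$ is a weak solution of
\begin{equation}\label{eq:EL}
\Ds u=\lambda_{s,p}(\Om)\,u^{p-1}\quad\text{in }\Om,\qquad u=0\quad\text{in }\R^N\setminus\Om,
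\end{equation}
where $u^0:=1$. The case $p=1$ is the torsion problem, and $p=2$ gives the first Dirichlet eigenvalue.

From now on $\Om$ is of class $C^{1,1}$. We write $\nu$ for the \emph{interior} unit normal, $d\sigma$ for the surface measure (the counting measure if $N=1$), and $\delta=\dist(\cdot,\R^N\setminus\Om)-\dist(\cdot,\Om)$ for the signed distance. Every $u\in\cM$ is positive in $\Om$, and $u/\delta^s$ extends continuously to $\overline\Om$, see Lemma~\ref{lem:reg}. We deform $\Om$ by Lipschitz maps $\Phi_\e:\R^N\to\R^N$, $\e\in(-1,1)$, such that $\Phi_0=\id$ and
\begin{equation}\label{eq:Phi}
\Phi_\e=\id+\e X+o(\e)\quad\text{in }C^{0,1}(\R^N,\R^N)\quad\text{as }\e\to0.
\end{equation}
Here $X$ is a Lipschitz vector field, and $C^{0,1}$ carries the norm $|Y(0)|+\Lip(Y)$. Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{th:main}
The function $\theta(\e):=\lambda_{s,p}(\Phi_\e(\Om))$ has a right derivative at $\e=0$, given by
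$$
\de_+\theta(0)=\min\Bigl\{\Gamma(1+s)^2\int_{\de\Om}(u/\delta^s)^2\,X\cdot\nu\,d\sigma\::\:u\in\cM\Bigr\}.
$$
\end{theorem}

\begin{corollary}\label{cor:main}
If $\cM=\{u\}$, then $\theta$ is differentiable at $0$, and
$$
\theta'(0)=\Gamma(1+s)^2\int_{\de\Om}(u/\delta^s)^2\,X\cdot\nu\,d\sigma.
$$
\end{corollary}

Theorem~\ref{th:main} is due to Djitte, Fall and Weth \cite[Theorem 1.1]{DFW}. They assume that each $\Phi_\e$ is of class $C^{1,1}$ and that $\e\mapsto\Phi_\e\in C^{0,1}$ is of class $C^2$, which implies \eqref{eq:Phi}. The case $N=2$, $s=\frac12$, $p=1$ with smooth $\Om$ goes back to Dalibard and G\'erard-Varet \cite{DG}.

After a change of variables, a standard argument gives $\de_+\theta(0)$ in terms of a double integral $\cE_X(u,u)$, see \eqref{eq:EX} below. The difficulty is to turn $\cE_X(u,u)$ into a boundary integral. In \cite{DFW}, $u$ is multiplied by cut-off functions, and their fractional Laplacians are analyzed in boundary charts. This takes the long Section~6 of that paper and uses a gradient estimate for $u/\delta^s$. The constant is then identified from an explicit solution. The same analysis underlies the generalized Pohozaev identity in \cite{DFW2}. The identities of Ros-Oton and Serra \cite{RS-Poh} cover dilations and translations. They are obtained by differentiating the correlation of two dilates of $(-\Delta)^{s/2}u$, which requires a precise description of the singularity of this function at $\de\Om$.

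More recently, Ortega \cite{O} proved a Pohozaev identity for the fractional $p$-Laplacian, with $C^2$ domains and vector fields and locally Lipschitz nonlinearities, by comparing $u$ with a deformation $u\circ\Phi_\e$. For $\Ds$, his argument computes the limit of $\e^{-1}[u\circ\Phi_\e-u]_s^2$. To show that this double integral concentrates at the boundary, he compares the equations for $u$ and $u\circ\Phi_\e$ in interior balls and sums over boundary layers.

Our proof also uses finite deformations of $u$, but this quadratic term never appears. We start from the observation that
\begin{equation}\label{eq:idea}
\cE_X(u,u)=\lim_{\e\to0^+}\frac1\e\,\bigl[u,\;u\circ\Phi_\e^{-1}-u\circ\Phi_\e\bigr]_s .
\end{equation}
The bracket is the integral of the bounded function $u\circ\Phi_\e^{-1}-u\circ\Phi_\e$ against $\Ds u$, which is a fixed, locally integrable function on $\R^N$. In $\Om$ it is given by \eqref{eq:EL}. Outside $\overline\Om$ it is given by an integral without singularity or cancellation, and it behaves like a multiple of $|\delta|^{-s}$. The deformed functions reach a distance of order $\e$ outside $\Om$, and this thin layer produces the boundary term.

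The idea of integrating the exterior profile $|\delta|^{-s}$ over such a layer is taken from Fern\'andez-Real and Ros-Oton \cite{FR}, who use it for the first variation of the thin one-phase functional. They work with $s$-harmonic replacements in the perturbed domains, and hence with boundary expansions of functions that depend on $\e$. The contribution of this note is the use of \eqref{eq:idea}, which reduces Theorem~\ref{th:main} to one such computation for the single function $u$. We need no cut-off functions, no estimates on derivatives of $u/\delta^s$ and no regularity theory in $\Phi_\e(\Om)$. The argument relies on the linearity of $\Ds$, so it does not replace \cite{O} for nonlinear operators.

In Section~\ref{s:prelim} we record the regularity of minimizers and state the key limit, Proposition~\ref{prop:key}. Sections~\ref{s:pull} and~\ref{s:der} contain the standard reduction to a fixed domain, for which we follow the scheme of \cite{DFW}. The main results are proved in Section~\ref{s:main}, and Proposition~\ref{prop:key} in Section~\ref{s:key}. No result of \cite{DFW,DFW2,FR,O,RS-Poh} is used in the proofs.

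\section{Notation and preliminary results}\label{s:prelim}

We write $\lambda=\lambda_{s,p}(\Om)$ and $a_+=\max\{a,0\}$, and $C$ denotes positive constants which may change from line to line. Since $\Om$ is of class $C^{1,1}$, the space $\Hs(\Om)$ consists of the functions in $H^s(\R^N)$ which vanish outside $\Om$. We quote three facts from the linear theory. In the first two, $v\in\Hs(\Om)$ is a weak solution of $\Ds v=g$ in $\Om$ with $g\in L^\infty(\Om)$.

\begin{enumerate}
\item[(A)] \emph{Boundary regularity} \cite[Proposition 1.1 and Theorem 1.2]{RS}. We have $v\in C^s(\R^N)$, and $v/\delta^s$ extends continuously to $\overline\Om$.
\item[(B)] \emph{Hopf lemma} \cite[Lemma 7.3]{R}. If $g\ge0$ and $v\not\equiv0$, then $v\ge c\,\delta^s$ in $\Om$ for some $c>0$.
\item[(C)] \emph{Interior Schauder estimate} (\cite[Corollary 2.4]{RS}, after scaling and mollification). Let $\beta>0$, with neither $\beta$ nor $\beta+2s$ an integer. If $\Ds v=g$ weakly in a ball $B_\rho$, then
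$$
\|v\|_{C^{\beta+2s}(B_{\rho/8})}\le C\bigl(\|v\|_{C^\beta(B_\rho)}+\|g\|_{C^\beta(B_\rho)}+\|(1+|z|)^{-N-2s}v\|_{L^1(\R^N)}\bigr)
$$
with $C=C(N,s,\beta,\rho)$.
\end{enumerate}

\begin{lemma}\label{lem:reg}
Let $u\in\cM$. Then $u\in C^s(\R^N)\cap C^2(\Om)$, the function $\psi:=u/\delta^s$ extends to a positive continuous function on $\overline\Om$, and
\begin{equation}\label{eq:reg}
|\nabla u|\le C\delta^{s-1},\qquad |D^2u|\le C\delta^{s-2}\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is bounded; the appendix recalls the standard proof. So (A) and (B) apply, and only the interior estimates remain. For $x\in\Om$, put $r=\delta(x)$ and $v(z)=r^{-s}u(x+rz)$. With $C$ independent of $x$, we have $[v]_{C^s(\R^N)}\le C$ and
$$
\Ds v=\lambda r^{sp}v^{p-1},\qquad C^{-1}\le v\le C\qquad\text{in }B_{1/2}.
$$
In particular $|v(z)|\le C(1+|z|^s)$ on $\R^N$. As $t\mapsto t^{p-1}$ is smooth on $[C^{-1},C]$, a bound for $v$ in $C^\beta(B_\rho)$, $\rho\le\frac12$, gives one for $v^{p-1}$. We start from $\beta=s$ and apply (C) finitely many times, lowering $\beta$ slightly to avoid integers. This bounds $v$ in $C^2$ near $0$, independently of $x$, which is \eqref{eq:reg}.
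\end{proof}

The boundary term in Theorem~\ref{th:main} comes from the next proposition, which is proved in Section~\ref{s:key}.

\begin{proposition}\label{prop:key}
Let $u\in\cM$, $\psi=u/\delta^s$ and $Y\in C(\R^N,\R^N)$. For small $\e>0$, let $\Psi_\e$ be bi-Lipschitz maps of $\R^N$ onto itself with $\Psi_\e^{\pm1}=\id\pm\e Y+o(\e)$ locally uniformly. Then
$$
\lim_{\e\to0^+}\frac{[u,\,u\circ\Psi_\e-u]_s}{\e}
=\lambda\int_\Om u^{p-1}\,Y\cdot\nabla u\,dx-\Gamma(1+s)^2\int_{\de\Om}\psi^2\,(Y\cdot\nu)_+\,d\sigma .
$$
\end{proposition}

\section{Domain perturbation and the pulled-back problem}\label{s:pull}

By \eqref{eq:Phi} we have $\Lip(\Phi_\e-\id)=O(\e)$. So for small $\e>0$, the contraction principle shows that $\Phi_\e$ is a bi-Lipschitz map of $\R^N$ onto itself, and
\begin{equation}\label{eq:inverse}
\Phi_\e^{\pm1}=\id\pm\e X+o(\e)\qquad\text{locally uniformly.}
\end{equation}
Moreover, $J_\e:=\det D\Phi_\e=1+\e\dv X+o(\e)$ in $L^\infty(\R^N)$, and
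$$
J_\e(x)J_\e(y)\Bigl(\frac{|x-y|}{|\Phi_\e(x)-\Phi_\e(y)|}\Bigr)^{N+2s}=1+\e\mu(x,y)+o(\e)\qquad\text{in }L^\infty(\R^{2N})
$$
with the bounded function
$$
\mu(x,y)=\dv X(x)+\dv X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
$$
We define a bounded bilinear form on $H^s(\R^N)$ by
\begin{equation}\label{eq:EX}
\cE_X(v,w)=\frac{c_{N,s}}{2}\int_{\R^{2N}}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,\mu(x,y)\,dxdy.
\end{equation}
A change of variables shows that composition with $\Phi_\e^{\pm1}$ is bounded on $H^s(\R^N)$, uniformly in $\e$, and that
\begin{equation}\label{eq:expansion}
[v\circ\Phi_\e^{-1},w\circ\Phi_\e^{-1}]_s=[v,w]_s+\e\,\cE_X(v,w)+o(\e)[v]_s[w]_s,
\end{equation}
uniformly in $v,w\in H^s(\R^N)$. Also, $v\mapsto v\circ\Phi_\e^{-1}$ maps $\Hs(\Om)$ onto $\Hs(\Phi_\e(\Om))$, because it identifies the dense subspaces of compactly supported Lipschitz functions.

Let $S=\{v\in\Hs(\Om):\|v\|_{L^p(\Om)}=1\}$. Then
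$$
\theta(\e)=\min_{v\in S}R_\e(v),\qquad\text{where}\quad R_\e(v):=[v\circ\Phi_\e^{-1}]_s^2\,\Bigl(\int_\Om|v|^pJ_\e\,dx\Bigr)^{-2/p}.
$$
By \eqref{eq:expansion} we have, uniformly in $v\in S$,
\begin{equation}\label{eq:R}
R_\e(v)=[v]_s^2+\e Q(v)+o(\e)[v]_s^2,\qquad Q(v):=\cE_X(v,v)-\frac2p[v]_s^2\int_\Om|v|^p\dv X\,dx .
\end{equation}
The functional $Q$ is continuous on $S$ with respect to $[\,\cdot\,]_s$, and $|Q(v)|\le C[v]_s^2$.

\section{The one-sided shape derivative}\label{s:der}

\begin{lemma}\label{lem:min}
The right derivative $\de_+\theta(0)$ exists and equals $\min_{u\in\cM}Q(u)$.
\end{lemma}

\begin{proof}
For every $u\in\cM$ we have $\theta(\e)\le R_\e(u)=\lambda+\e Q(u)+o(\e)$. Hence
\begin{equation}\label{eq:upper}
\limsup_{\e\to0^+}\frac{\theta(\e)-\lambda}{\e}\le\inf_{\cM}Q .
\end{equation}
Now choose $\e_n\to0^+$ along which $(\theta(\e)-\lambda)/\e$ tends to its lower limit, and let $v_n\in S$ be a nonnegative minimizer of $R_{\e_n}$. By \eqref{eq:R} and \eqref{eq:upper},
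$$
(1-C\e_n)[v_n]_s^2\le\theta(\e_n)\le\lambda+C\e_n .
$$
As $[v_n]_s^2\ge\lambda$, it follows that $[v_n]_s^2\to\lambda$. A subsequence converges weakly in $\Hs(\Om)$ and strongly in $L^p(\Om)$ to a nonnegative $u\in S$. Then $\lambda\le[u]_s^2\le\lim[v_n]_s^2=\lambda$, so $u\in\cM$ and $v_n\to u$ strongly in $\Hs(\Om)$. Therefore
$$
\theta(\e_n)=[v_n]_s^2+\e_nQ(v_n)+o(\e_n)\ge\lambda+\e_nQ(u)+o(\e_n).
$$
So the lower limit is at least $Q(u)$. Together with \eqref{eq:upper}, this shows that the limit exists and equals $Q(u)=\inf_\cM Q$.
\end{proof}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:min}, it suffices to compute $Q(u)$ for $u\in\cM$. We take $v=u$ and $w=u\circ\Phi_\e$ in \eqref{eq:expansion}. Since $w\circ\Phi_\e^{-1}=u$, we get
$$
[u,\,u\circ\Phi_\e^{-1}-u]_s-[u,\,u\circ\Phi_\e-u]_s=\e\,\cE_X(u,u\circ\Phi_\e)+o(\e).
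$$
The functions $u\circ\Phi_\e$ are bounded in $H^s(\R^N)$ and converge to $u$ in $L^2(\R^N)$, hence weakly in $H^s(\R^N)$. Thus $\cE_X(u,u\circ\Phi_\e)\to\cE_X(u,u)$, which proves \eqref{eq:idea}. In view of \eqref{eq:inverse}, Proposition~\ref{prop:key} applies to the two terms on the left, with $Y=-X$ and $Y=X$ respectively. Since $a_+-(-a)_+=a$, we obtain
$$
\cE_X(u,u)=-2\lambda\int_\Om u^{p-1}X\cdot\nabla u\,dx+\Gamma(1+s)^2\int_{\de\Om}\psi^2\,X\cdot\nu\,d\sigma .
$$
By Lemma~\ref{lem:reg}, $u^p$ belongs to $W^{1,1}(\Om)\cap C(\overline\Om)$ and vanishes on $\de\Om$. So the first term on the right equals $\frac{2\lambda}{p}\int_\Om u^p\dv X\,dx$. As $[u]_s^2=\lambda$, we conclude that
$$
Q(u)=\Gamma(1+s)^2\int_{\de\Om}\psi^2\,X\cdot\nu\,d\sigma. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{th:main} to the families $\Phi_\e$ and $\Phi_{-\e}$.
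\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{s:key}

We write $w_\e=u\circ\Psi_\e\in H^s(\R^N)$ and fix $M>\max_{\overline\Om}|Y|$. For small $\e$, the support $\Psi_\e^{-1}(\overline\Om)$ of $w_\e$ is contained in $\{\delta>-M\e\}$.

\medskip
\noindent\textbf{Step 1: $\Ds u$ is a locally integrable function on $\R^N$.}
Put $D_zu(x)=2u(x)-u(x+z)-u(x-z)$, and let $x\notin\de\Om$. We always have $|D_zu(x)|\le C|z|^s$. If $|z|\le|\delta(x)|/2$, then $|D_zu(x)|\le C|\delta(x)|^{s-2}|z|^2$, by \eqref{eq:reg} if $x\in\Om$ and trivially otherwise. Hence
\begin{equation}\label{eq:L1}
\int_{\R^N}\frac{|D_zu(x)|}{|z|^{N+2s}}\,dz\le C|\delta(x)|^{-s},
\end{equation}
and the right-hand side is locally integrable on $\R^N$ because $s<1$. We define $\Ds u(x)=\frac{c_{N,s}}2\int_{\R^N}D_zu(x)|z|^{-N-2s}\,dz$. For bounded, compactly supported $w\in H^s(\R^N)$, we substitute $y=x+z$ in $[u,w]_s$, translate in $x$, and use \eqref{eq:L1} and Fubini's theorem to get
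$$
[u,w]_s=\frac{c_{N,s}}2\int_{\R^N}\int_{\R^N}w(x)D_zu(x)\,dx\,\frac{dz}{|z|^{N+2s}}=\int_{\R^N}w\,\Ds u\,dx .
$$
Taking $w\in C_c^\infty(\Om)$ shows that \eqref{eq:EL} holds a.e.\ in $\Om$. Taking $w=w_\e-u$ then gives
\begin{equation}\label{eq:split}
\frac{[u,w_\e-u]_s}{\e}=\lambda\int_\Om u^{p-1}\,\frac{w_\e-u}{\e}\,dx+\frac1\e\int_{\{-M\e<\delta<0\}}w_\e\,\Ds u\,dx=:I_\e+E_\e .
\end{equation}

\medskip
\noindent\textbf{Step 2: the interior term.}
For $x\in\Om$ and $z\in\R^N$ we have $|u(x+z)-u(x)|\le C\delta(x)^{s-1}|z|$. This follows from \eqref{eq:reg} if $|z|\le\delta(x)/2$, and from $u\in C^s(\R^N)$ otherwise. So $(w_\e-u)/\e$ is dominated by $C\delta^{s-1}\in L^1(\Om)$, and it converges to $Y\cdot\nabla u$ pointwise in $\Om$. Thus
\begin{equation}\label{eq:I}
I_\e\to\lambda\int_\Om u^{p-1}\,Y\cdot\nabla u\,dx .
\end{equation}

\medskip
\noindent\textbf{Step 3: the exterior term.}
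Since $\de\Om$ is of class $C^{1,1}$, for small $\e$ the layer $\{-M\e<\delta<0\}$ has the bi-Lipschitz parametrization
$$
x_\e=\sigma-\e t\,\nu(\sigma),\qquad\sigma\in\de\Om,\quad0<t<M,
$$
with $\delta(x_\e)=-\e t$ and volume element $\e(1+O(\e))\,dt\,d\sigma$. Therefore
\begin{equation}\label{eq:E}
E_\e=\int_{\de\Om}\int_0^M\bigl(\e^{-s}w_\e(x_\e)\bigr)\,\bigl(\e^s\,\Ds u(x_\e)\bigr)\,(1+O(\e))\,dt\,d\sigma .
\end{equation}
As $u(x_\e)=0$, the first factor is at most $C\e^{-s}|\Psi_\e(x_\e)-x_\e|^s\le C$. By \eqref{eq:L1}, the second factor is at most $Ct^{-s}$ in absolute value. By dominated convergence, it remains to find the limits of these factors for fixed $\sigma$ and $t$.

We write $\nu=\nu(\sigma)$. Since $u=\psi\,\delta_+^s$ with $\psi$ continuous on $\overline\Om$, and $\nabla\delta(\sigma)=\nu$, we have
\begin{equation}\label{eq:blowup}
\e^{-s}u(\sigma+\e z_\e)\to\psi(\sigma)\,(z\cdot\nu)_+^s\qquad\text{whenever }z_\e\to z\text{ in }\R^N.
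\end{equation}
Now $\Psi_\e(x_\e)=\sigma+\e(Y(\sigma)-t\nu+o(1))$, so
\begin{equation}\label{eq:first}
\e^{-s}w_\e(x_\e)\to\psi(\sigma)\,(Y(\sigma)\cdot\nu-t)_+^s .
\end{equation}
Next, $u$ vanishes in $B_{\e t}(x_\e)$, and $0\le\e^{-s}u(x_\e+\e z)\le C|z|^s$. By \eqref{eq:blowup} and dominated convergence,
$$
-\e^s\,\Ds u(x_\e)=c_{N,s}\int_{\{|z|\ge t\}}\frac{\e^{-s}u(x_\e+\e z)}{|z|^{N+2s}}\,dz\;\to\;\psi(\sigma)\,c_{N,s}\int_{\R^N}\frac{(z\cdot\nu-t)_+^s}{|z|^{N+2s}}\,dz .
$$
To evaluate the limit, we recall that
$$
c_{N,s}\int_{\R^{N-1}}\frac{dz'}{(1+|z'|^2)^{\frac N2+s}}=c_{1,s}=\frac{\Gamma(1+2s)}{\Gamma(s)\Gamma(1-s)},
$$
where the last equality is the duplication formula. Integrating first over the hyperplanes $\{z\cdot\nu=r\}$ and then substituting $r=t/\tau$, we find
$$
c_{N,s}\int_{\R^N}\frac{(z\cdot\nu-t)_+^s}{|z|^{N+2s}}\,dz
=c_{1,s}\int_t^\infty\frac{(r-t)^s}{r^{1+2s}}\,dr
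=\frac{c_{1,s}}{t^s}\int_0^1(1-\tau)^s\tau^{s-1}d\tau .
$$
The last integral equals $\Gamma(1+s)\Gamma(s)/\Gamma(1+2s)$, so
\begin{equation}\label{eq:second}
\e^s\,\Ds u(x_\e)\to-\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\psi(\sigma)\,t^{-s}.
\end{equation}
Finally, for $a\le M$ a second Beta integral gives
$$
\int_0^M(a-t)_+^s\,t^{-s}\,dt=a_+\,\Gamma(1+s)\Gamma(1-s).
$$
We insert \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:E} and use this with $a=Y(\sigma)\cdot\nu$. The result is
$$
E_\e\to-\Gamma(1+s)^2\int_{\de\Om}\psi^2\,(Y\cdot\nu)_+\,d\sigma .
$$
Together with \eqref{eq:split} and \eqref{eq:I}, this proves the proposition.\qed

\appendix
\section{Boundedness of minimizers}

The boundedness of $u\in\cM$ is well known. We include the usual De Giorgi iteration, which covers all admissible $N$, $s$ and $p$ at once. Let $m=\max\{p,2\}$, and choose $q>m$ such that $\Hs(\Om)$ embeds into $L^q(\Om)$. For $K\ge1$ and $j\ge0$, put
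$$
u_j=\bigl(u-(2-2^{-j})K\bigr)_+,\qquad a_j=\int_\Om u_j^m\,dx,\qquad A_j=\{u_{j+1}>0\}.
$$
On $A_j$ we have $1\le u\le2^{j+3}u_j$, so $|A_j|\le\int_{A_j}u^m\,dx\le C^{j+1}a_j$. Testing \eqref{eq:EL} with $u_{j+1}$ gives
$$
[u_{j+1}]_s^2\le[u,u_{j+1}]_s\le\lambda\int_{A_j}u^m\,dx\le C^{j+1}a_j .
$$
By H\"older's inequality and the embedding,
$$
a_{j+1}\le\|u_{j+1}\|_{L^q}^m|A_j|^{1-m/q}\le C^{j+1}a_j^{1+\gamma},\qquad\gamma=\frac m2-\frac mq>0,
$$
with $C$ independent of $j$ and $K$. Since $a_0\to0$ as $K\to\infty$, this forces $a_j\to0$ if $K$ is large, and then $u\le2K$.

\end{document}
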